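\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\tr}{tr}

\title[A Convergence Law for the $\mu$-Calculus]{Galton-Watson Fixed Points and a Convergence Law for the $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
\emph{We prove a convergence law for the full modal $\mu$-calculus on the random digraph with arc probability $c/n$, including the supercritical range. For each formula and all but finitely many $c$, the proportion of vertices satisfying it converges in distribution. The limit takes finitely many values, and these values and their probabilities are piecewise analytic in $c$. One value is the probability of the formula on the $Poisson(c)$ Galton-Watson tree. The others come from other fixed points of the tree recursion and are caused by short cycles. The law extends to first order sentences over predicates defined in the $\mu$-calculus. For random parity games the proportion of winning vertices tends to its Galton-Watson value. No stability hypothesis is assumed: the nondegeneracy that we need follows from the Ax-Schanuel theorem.}

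\section{Introduction}

Fix a finite set of labels and give each label $a$ a probability $p_a>0$. The Galton-Watson tree $T=T_c$ has Poisson offspring distribution with mean $c$, and its vertices carry independent labels. Its finite counterpart is the random digraph $G_n$ on $n$ independently labelled vertices, in which each ordered pair $(v,w)$, with $v=w$ allowed, is independently an arc with probability $c/n$. We then call $w$ a child of $v$. For any fixed number of generations, the descendants of a given vertex of $G_n$ are asymptotically distributed as those of the root of $T$.

Our language is the modal $\mu$-calculus. Formulas are built from labels and set variables by Boolean connectives, the modalities $\Diamond$ (``some child'') and $\Box$ (``every child''), and the least and greatest fixed point operators $\mu X$ and $\nu X$, applied to formulas positive in $X$. These may be nested and alternated without restriction. A formula without free variables defines a set of vertices. The properties so defined are exactly the bisimulation invariant monadic second order properties \cite{JW}.

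\begin{example}\label{exgames}
The formula $\nu X.\Diamond X$ says that an infinite walk starts here. On $T_c$ it has a phase transition at $c=1$. The formula $\mu X.\Diamond\Box X$ says that the first player wins when two players alternately move a token to a child and a player who cannot move loses. Its transition is at $c=e$ \cite{HM}.

In a \emph{parity game} a label consists of an owner, Even or Odd, and an integer priority. The owner of the current vertex moves the token, and loses if unable to do so. Even wins an infinite play if the largest priority seen infinitely often is even. The vertices from which Even wins are defined by a formula with one fixed point operator for each priority.
\end{example}

First order logic is well behaved in this setting, but it sees no phase transition. Podder and Spencer \cite{PS} showed that first order probabilities on $T_c$ are smooth in $c$, being given by the unique fixed point of a recursion. On the undirected graph $G(n,c/n)$ first order probabilities converge to smooth limits \cite{Ly,SS}. Stronger logics lose convergence there. Monadic second order logic loses it for every $c>1$ \cite{SS}, and deterministic transitive closure logic loses it at $c=1$ \cite{LT}. We show that on $G_n$ the $\mu$-calculus, which sees phase transitions, keeps it.

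For a formula $\varphi$ let $X_n$ be the proportion of vertices of $G_n$ satisfying $\varphi$, and let $f_\varphi(c)$ be the probability that the root of $T_c$ satisfies $\varphi$. Let $\cG_g$ be the event that $G_n$ has no directed cycle of length at most $g$.

\begin{theorem}\label{main}
For every formula $\varphi$ there is a finite set $\cE\subset(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] On each interval of $(0,\infty)\setminus\cE$ there are finitely many real analytic functions $f_t,P_t$ such that the law of $X_n$ converges to $\sum_t P_t(c)\,\delta_{f_t(c)}$.
\item[(ii)] For $c\notin\cE$ the limit has an atom at $f_\varphi(c)$, and for every $\eps>0$
\[
\lim_{g\to\infty}\limsup_{n\to\infty}\Pr\big[\,|X_n-f_\varphi(c)|>\eps\ \big|\ \cG_g\big]=0 .
\]
\end{enumerate}
\end{theorem}

In particular, the probability that a given vertex satisfies $\varphi$ has a limit, analytic off $\cE$. We may also quantify over vertices.

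\begin{theorem}\label{law}
Let $A$ be a first order sentence in the language with equality, the arc relation, and a unary predicate for each formula of the $\mu$-calculus. Then $\Pr[G_n\models A]$ converges for all but finitely many $c$. Hence for all but countably many $c$ it converges for every $A$.
\end{theorem}

\begin{theorem}\label{parity}
Consider the parity game on $G_n$, where both owners occur among the labels. For all but finitely many $c$, the proportion of vertices from which Even wins converges in probability to the probability that Even wins from the root of $T_c$.
\end{theorem}

\begin{example}\label{exred}
In general the limit is random, and the tree alone gives the wrong answer. Let vertices be red with probability $p$, where $pc<1<c$. Let $\varphi$ say that an infinite red walk starts at some descendant. Then $f_\varphi(c)=0$. But $G_n$ has asymptotically $Poisson((pc)^\ell/\ell)$ red cycles of length $\ell$. Let $\zeta$ be the survival probability of $T_c$. Each such cycle is reached from the giant strong component \cite{Ka} with limiting probability $1-(1-\zeta)^\ell$. So the limit of $X_n$ is $0$ with probability $(1-pc)/(1-pc+pc\zeta)$, and is $\zeta$ otherwise.
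\end{example}

Here is the plan. Truth values obey a recursion as in \cite{PS}, but now the recursion has many fixed points. Section \ref{secax} shows that for all but finitely many $c$ they are all nondegenerate. Section \ref{seccount} deduces that the expected number of colourings of $G_n$ obeying the recursion is bounded. Section \ref{secstable} shows that a condition on short cycles leaves at most one such colouring for each fixed point. Section \ref{secnested} shows that the list of fixed points so represented determines the one to which the true colouring belongs. Convergence then follows by a finite inclusion-exclusion in Section \ref{secconv}. Sections \ref{sectree} and \ref{secanalytic} finish Theorems \ref{main} and \ref{parity}.

\begin{remark}
Several earlier works are close to parts of this one. Johnson, Podder and Skerman \cite{JPS} studied which fixed points describe properties of $T$. Marcus, Turner, Bunin and Derrida \cite{MTBD} studied the number of fixed points of particular sparse Boolean networks; the moment calculations of Section \ref{seccount} are of the same kind. Niwi\'nski, Parys and Skrzypczak \cite{NPS} computed probabilities of nested fixed points on random trees, and like them we record the variables of all levels in one colour. A single message passing iteration on a sparse random graph is compared with the tree in \cite{CLR}, under a stability hypothesis. Limit laws for temporal logics on denser random transition systems are in \cite{Lo}, and random parity games of large degree are studied in \cite{CT}.

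We make no claim at the exceptional values of $c$, nor for undirected graphs.
\end{remark}

\section{Tree Automata}

\subsection{Runs and Fixed Points}

It is convenient to give $G_n$ multiple arcs. Put independent $Poisson(c_n/n)$ numbers of arcs from $v$ to $w$, where $c_n=-n\log(1-c/n)=c+O(1/n)$. Forgetting multiplicities returns the digraph of the Introduction. Norms are $L^1$ norms, and ``whp'' means with probability tending to one.

\begin{defn}
An \emph{automaton} $\cA$ consists of a finite set $\Sigma$ of colours, a threshold $k\ge1$, and a function $\Gamma(a,\vec n)\in\Sigma$ of a label $a$ and nonnegative integers $\vec n=(n_j)_{j\in\Sigma}$, which depends on $n_j$ only through $\min(n_j,k)$. A \emph{run} on a labelled digraph is a colouring in which every vertex has colour $\Gamma(a,\vec n)$, where $a$ is its label and $n_j$ counts, with multiplicity, its children of colour $j$.
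\end{defn}

When $k=1$ multiplicities do not matter. The power $\cA^s$ has colours $\Sigma^s$ and applies $\Gamma$ in each coordinate. It has the same threshold, and its runs are the $s$-tuples of runs of $\cA$.

Let $D$ be the simplex of distributions on $\Sigma$. As in \cite{PS}, let $\Psi_c(x)$ be the law of $\Gamma(a,\vec n)$ when $a$ is a random label and the $n_j$ are independent $Poisson(cx_j)$. It extends to an entire function of $c$ and the $x_j$. A \emph{fixed point} of $\cA$ is an $x\in D$ with $\Psi_c(x)=x$. It is \emph{nondegenerate} if $1$ is not an eigenvalue of the derivative of $\Psi_c:D\to D$ at $x$. We call $\cA$ nondegenerate at $c$ if all its fixed points are. They are then isolated, and so finite in number.

\subsection{Contexts and Circuits}

A \emph{context} is a pair $\kappa=(a,\vec n)$ with $\vec n\in\{0,\dots,k\}^\Sigma$. It describes a vertex with one child left out, and acts on the colour of that child by $\kappa(j)=\Gamma(a,\vec n+e_j)$. Set
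\[
P_x(\kappa)=p_a\prod_j\Pr[\min(Poisson(cx_j),k)=n_j].
\]

Let $x$ be a fixed point. Call the colours in its support $S$ \emph{common} and those in $R=\Sigma\setminus S$ \emph{rare}. A vertex whose children all have common colours has a common colour. Hence $\kappa(S)\subseteq S$ whenever $P_x(\kappa)>0$. Define
\[
M_{ij}=c\sum_{\kappa:\ \kappa(j)=i}P_x(\kappa).
\]
Differentiating the Poisson probabilities gives $\partial\Psi_c(x)_i/\partial x_j=M_{ij}-cx_i$. So on vectors with coordinate sum zero the derivative is $M$. The vectors of sum zero supported on $S$ form an invariant subspace. Let $J$ be the restriction of $M$ to it. The map induced on the quotient is the submatrix $M_R=(M_{ij})_{i,j\in R}$. Thus $x$ is nondegenerate exactly when $I-J$ and $I-M_R$ are invertible.

Colour generation $\ell$ of $T$ independently with law $x$ and apply $\Gamma$ upwards. By the Mecke formula for Poisson variables, the expected number of paths from the root to generation $\ell$ that pass through contexts $\kappa_1,\dots,\kappa_\ell$ and end in colour $j$ is
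\begin{equation}\label{paths}
x_j\prod_{t=1}^\ell cP_x(\kappa_t).
\end{equation}

\begin{defn}
A \emph{circuit} of length $|\omega|=\ell$ is a word $\omega=(\kappa_1,j_1)\cdots(\kappa_\ell,j_\ell)$ with $j_{t-1}=\kappa_t(j_t)$, indices taken modulo $\ell$. Its \emph{weight} is
\[
w(\omega)=\frac1\ell\prod_{t=1}^\ell cP_x(\kappa_t).
\]
The weight of a set of circuits is the sum of their weights.
\end{defn}

A directed cycle $v_1\to\dots\to v_\ell\to v_1$ is \emph{induced} if its vertices span no further arc. Under a run it \emph{reads} a circuit, defined up to rotation. Here $j_t$ is the colour of $v_{t+1}$, and $\kappa_t$ records the label and the other children of $v_t$. In a circuit of positive weight the $j_t$ are all common or all rare, and we call the circuit common or rare accordingly.

\section{Nondegeneracy}\label{secax}

We use two published results.

First, Ax's theorem \cite{Ax}. Let $u_1,\dots,u_r$, with $r\geq1$, be holomorphic on a disc and linearly independent over $\mathbb Q$ modulo constants. Then the field $\mathbb C(u_1,\dots,u_r,e^{u_1},\dots,e^{u_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.

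Second, the real field with exponentiation is o-minimal \cite{Wi} and has analytic cell decomposition \cite{DM}. Below, \emph{definable} refers to this structure, with real parameters. Thus a definable subset of $\mathbb R$ is a finite union of points and intervals. A definable family of nonempty sets has a definable choice function. A definable function of one variable is analytic off a finite set. The finite members of a definable family have bounded size.

\begin{theorem}\label{ax}
Let $\cA$ have threshold $1$, and let $B(\xi)$ be a square matrix of real polynomials in $\xi=(\xi_j)_{j\in\Sigma}$. For all but finitely many $c$, every fixed point $x$ satisfies
\[
\det\big(I-cB(\xi)\big)\ne0,\qquad\text{where }\xi_j=e^{-cx_j}.
\]
In particular $\cA$ is nondegenerate for all but finitely many $c$, and its number of fixed points is bounded over these $c$.
\end{theorem}

\begin{proof}
The set of $c$ at which the assertion fails is definable. If it is infinite, then on some interval there is an analytic curve $x(c)$ of fixed points along which the determinant vanishes. Extend the curve to a complex disc and put $u_j=-cx_j(c)$.

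Choose among the $u_j$ a basis $u_1,\dots,u_r$ of their rational span modulo constants. Since $\sum_ju_j=-c$, we have $r\ge1$. Every $\xi_j=e^{u_j}$ is algebraic over $\mathbb K=\mathbb C(\xi_1,\dots,\xi_r)$. Because the threshold is $1$, each $x_j=\Psi_c(x)_j$ is a polynomial in $\xi$ with constant coefficients, so it too is algebraic over $\mathbb K$. The equation $\det(I-cB(\xi))=0$ is a polynomial equation for $c$ with constant term $1$. Hence the function $c$ is algebraic over $\mathbb K$, and therefore so is each $u_j$. But $\mathbb K$ has transcendence degree at most $r$, contradicting Ax's theorem.

The Jacobian of $\Psi_c$ on $\mathbb R^\Sigma$ has the form $cB(\xi)$, which gives nondegeneracy. The bound holds because the sets of fixed points form a definable family.
\end{proof}

\begin{remark}
The theorem fails for threshold $2$. Take three equally likely labels. Let a colour record the label and one of the states dead, black, white. Call a child eligible if it is not dead and no sibling shares its label. A vertex copies the state of its eligible child of least label, and is dead if it has none. For $c$ near $3$ we have $ce^{-c/3}>1$, so some fixed point gives positive mass to the live states. This mass may be divided arbitrarily between black and white, giving a segment of fixed points.
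\end{remark}

\section{Counting Runs}\label{seccount}

In this section the threshold is arbitrary. The \emph{profile} $z\in D$ of a colouring of $G_n$ lists the proportions of the colours. The colouring has \emph{phase} $x$ if $x$ is a fixed point and $\|z-x\|\le n^{-1/3}$.

\subsection{The First Moment}

Vertices choose their labels and children independently. So the expected number of runs with profile $z$ is
\begin{equation}\label{bn}
b_n(z)=n!\prod_j\frac{y_j^{nz_j}}{(nz_j)!},\qquad y=\Psi_{c_n}(z).
\end{equation}
This is the probability that a multinomial vector with parameters $n,y$ equals $nz$. In particular, a closed set of profiles containing no fixed point contributes an exponentially small amount.

\begin{lemma}\label{first}
Let $x$ be a nondegenerate fixed point, and write $m=(nz_i)_{i\in R}$.
\begin{enumerate}
\item[(a)] There are $C,\gamma>0$ such that, for large $n$ and all $z$ in a fixed neighbourhood of $x$,
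\[
b_n(z)\le Cn^{-(|S|-1)/2}\exp\big(-\gamma n\|z-x\|^2-\gamma\|m\|\big).
\]
\item[(b)] For fixed $m$, the expected number of runs with phase $x$ and rare counts $m$ tends to
\[
\frac{\pi(m)}{|\det(I-J)|},\qquad \pi(m)=\prod_{i\in R}\Pr\big[Poisson((M_Rm)_i)=m_i\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Use Stirling's formula for $n!$ and for the common colours, and $u!\ge(u/e)^u$ for the rare ones. Since $\sum z_j\log(z_j/y_j)\ge\sum(\sqrt{z_j}-\sqrt{y_j})^2$, we get
\[
b_n(z)\le Cn^{-(|S|-1)/2}e^{-n\Delta},\qquad \Delta=\sum_j(\sqrt{z_j}-\sqrt{y_j})^2 .
\]
Nondegeneracy gives $\|z-y\|\ge\gamma_1\|z-x\|-O(1/n)$ near $x$. Hence $n\Delta\ge\gamma_2n\|z-x\|^2-O(1)$.

The rare part $y_R$ vanishes whenever $z_R=0$, so
\[
y_R=M_Rz_R+O\big((\|z-x\|+1/n)\|z_R\|\big).
\]
As $I-M_R$ is invertible, $\|z_R-y_R\|\ge\gamma_3\|z_R\|$ near $x$, while $\|y_R\|=O(\|z_R\|)$. The rare terms of $\Delta$ therefore give $n\Delta\ge\gamma_4\|m\|$. Averaging the two bounds proves (a).

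Now fix $m$ and write $z=x+hn^{-1/2}+O(1/n)$, with $h$ bounded, supported on $S$ and of sum zero. Then $ny_R\to M_Rm$. So the rare counts of the multinomial equal $m$ with probability $\pi(m)+o(1)$. Given this, the common counts must differ from their means by $n^{1/2}(I-J)h+O(1)$. The multinomial local limit theorem gives
\[
b_n(z)=n^{-(|S|-1)/2}\big(\pi(m)\,\eta((I-J)h)+o(1)\big),
\]
where $\eta$ is a Gaussian probability density in $|S|-1$ of the coordinates. The sum over $z$ is a Riemann sum, dominated by (a). This proves (b).
\end{proof}

So if $\cA$ is nondegenerate at $c$, the expected number of runs is bounded, and the expected number without a phase tends to zero. Moreover the expected number with phase $x$ and more than $L$ vertices of rare colour tends to zero as $L\to\infty$, uniformly for large $n$.

\subsection{The Planted Digraph}

Fix a nondegenerate fixed point $x$ and a vector $m$ with $\pi(m)>0$. For each $n$ take any colouring $\sigma$ with phase $x$ and rare counts $m$, and condition $G_n$ on $\sigma$ being a run. Call a vertex rare if its colour is.

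\begin{lemma}\label{planted}
The following hold in the conditioned digraph.
\begin{enumerate}
\item[(a)] Whp each rare vertex $v$ has exactly one rare child $f(v)$. Let $\kappa_v$ be the remaining context. The probability of a given $f$ and given contexts with $\kappa_v(\sigma(f(v)))=\sigma(v)$ tends to $\prod_v cP_x(\kappa_v)/(M_Rm)_{\sigma(v)}$.
\item[(b)] Whp every directed cycle of bounded length is induced, and either is a cycle of $f$ or reads a common circuit. The numbers of cycles reading the various rotation classes of common circuits are asymptotically independent Poisson variables, independent of the data in (a). Their means are the weights of the classes.
\item[(c)] Let $\theta$ be a first order sentence about arcs, labels and colours. The joint law of the truth value of $\theta$ and of the circuits read by cycles of bounded length converges to a limit depending only on $x$ and $m$.
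\end{enumerate}
\end{lemma}

\begin{proof}
We adapt the first order argument of \cite{Ly,SS}. The vertices still choose independently. The law at $v$ is the original law, restricted to the event that $\Gamma$ returns $\sigma(v)$ and divided by $y_{\sigma(v)}$. Here $y_i\to x_i$ for common $i$, and $ny_i\to(M_Rm)_i>0$ for each rare $i$ in use. Distances below ignore directions. An arc from a vertex to itself, and two arcs joining the same pair, count as undirected cycles.

\emph{Small subgraphs.} A common vertex sends $t$ prescribed arcs with probability $O(n^{-t})$. A rare vertex must have a rare child. So the same bound holds for it unless a prescribed arc ends at a rare vertex, in which case the bound is $O(n^{1-t})$. The number of rare vertices is bounded. Hence a fixed multigraph with $u$ vertices and $t$ arcs has $O(n^{u-t})$ copies in expectation. A fixed tree has $O(1)$ copies containing a rare vertex, since some rare vertex of the copy has no rare child within it.

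So whp no set of bounded size spans more arcs than it has vertices. Every rare vertex leads through rare vertices to a cycle, and the first sentences of (a) and (b) follow. Let $\mathcal N_r$ be the $r$-neighbourhood of the rare vertices and of the undirected cycles of length at most $r$. The same bounds show that its expected number of vertices is bounded. Whp it is the disjoint union of the neighbourhood of the rare set and the neighbourhoods of the remaining cycles.

\emph{Patches.} A patch is a finite coloured directed multigraph $H$, with a set of inner vertices, and a context $\kappa_v$ with $P_x(\kappa_v)>0$ at each vertex. The context prescribes the label of $v$ and its children outside $H$. We require that inner vertices have no outside children and that $\Gamma$ give every vertex its colour. A colour preserving injection of $H$ into $G_n$ is an occurrence if its image induces $H$, the contexts are as prescribed, and no inner vertex has a parent outside.

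Suppose $H$ has $t$ arcs, with multiplicities $t_{vw}$. An injection covering all rare vertices is an occurrence with probability
\begin{equation}\label{patch}
(1+o(1))\,\frac{(c/n)^t}{\prod t_{vw}!}\ \prod_{v\in H}\frac{P_x(\kappa_v)}{y_{\sigma(v)}}\ \prod_{v\text{ inner}}\exp\Big(-\sum_{i\in S}M_{i\sigma(v)}\Big).
\end{equation}
For the last factor, note that an outside vertex of colour $i$ has a given vertex of colour $j$ as a child with probability $(M_{ij}+o(1))/(nx_i)$, and two given vertices with probability $O(n^{-2})$.

Formula \eqref{patch} factors over disjoint unions. Let $H_0$ be a patch describing the neighbourhood of the rare set. By \eqref{patch} its probability converges. Given $H_0$, the joint factorial moments of the numbers of cycles with prescribed neighbourhoods converge to those of independent Poisson variables. Overlapping or adjacent neighbourhoods contribute $o(1)$, as they span more arcs than vertices. Since the size of $\mathcal N_r$ is tight, $\mathcal N_r$ converges in distribution, together with its colours and contexts.

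The same computation with no inner vertices, taking $H_0$ to be the rare set itself, gives the values in (a) and (b). For (b), the $(1+o(1))nx_i$ positions of a vertex of colour $i$ cancel the factor $1/(ny_i)$.

\emph{Sentences.} By Gaifman's theorem \cite{Ga}, $\theta$ is a Boolean combination of statements ``there are $t$ vertices at mutual distance more than $2\rho$ whose $\rho$-balls satisfy $\psi$.'' Call a ball ordinary if it underlies a patch which is a tree with common colours, the vertices at distance less than $\rho$ from the centre being inner. By \eqref{patch}, given $H_0$, the number of occurrences of such a patch has mean of order $n$ and variance $o(n^2)$. The expected number of pairs of vertices within distance $2\rho$ is $O(n)$. So if some ordinary ball satisfies $\psi$, the statement holds whp.

Otherwise every witness lies within distance $\rho+1$ of a rare vertex or of an undirected cycle of length at most $2\rho+1$. The statement is then decided by $\mathcal N_r$ for any $r\ge2\rho+2$. This proves (c).
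\end{proof}

\subsection{The Counting Formula}

Let $(q_j)_{j\in R}$ be the least nonnegative solution of
\begin{equation}\label{q}
q_j=\exp\Big(\sum_{i\in R}M_{ij}(q_i-1)\Big).
\end{equation}
For a rare circuit put $q(\omega)=\prod_tq_{j_t}\in(0,1]$.

\begin{theorem}\label{count}
Let $x$ be a nondegenerate fixed point, $\cB$ a finite rotation invariant set of circuits, and $\theta$ a first order sentence. The expected number of runs that have phase $x$, satisfy $\theta$, and read no circuit of $\cB$ converges. When $\theta$ is a tautology the limit is
\begin{equation}\label{eB}
e(x,\cB)=\frac{1}{|\det(I-J)|}\exp\Big(-\sum_{\omega\in\cB\text{ common}}w(\omega)+\sum_{\omega\notin\cB\text{ rare}}w(\omega)q(\omega)\Big).
\end{equation}
The sum of $w(\omega)q(\omega)$ over all rare circuits is finite.
\end{theorem}

\begin{proof}
The expectation is the sum over $z$ of $b_n(z)$ times a probability in the planted digraph. For fixed $m$ with $\pi(m)>0$ this probability converges, uniformly in $z$ because Lemma \ref{planted} allows any sequence of colourings. Lemma \ref{first} lets us sum over $z$ and $m$. This proves convergence.

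The first sum in \eqref{eB} comes from Lemma \ref{planted}(b). Next, $\pi(m)$ times the probability in Lemma \ref{planted}(a) equals
\[
\frac1{\prod_i m_i!}\prod_{v\text{ rare}}cP_x(\kappa_v)\exp\Big(-\sum_{i\in R}M_{i\sigma(v)}\Big).
\]
We must sum this over all $m$, $f$ and contexts for which no cycle of $f$ reads a circuit of $\cB$. (If $\pi(m)=0$ there are no nonzero terms.) The sum is an exponential generating function of mappings. A mapping is a set of cycles of rooted trees. The generating functions of rooted trees, according to the colour of the root, are the least solution of \eqref{q}. The exponential formula now gives the second sum in \eqref{eB}. For $\cB=\emptyset$ the limit is finite by Lemma \ref{first}, which proves the last assertion.
\end{proof}

\subsection{Rogue Solutions}

Following \cite{JPS}, an \emph{interpretation} is a measurable map $\iota$ from trees to $\Sigma$ such that $v\mapsto\iota(T(v))$ is almost surely a run on $T$. Here $T(v)$ is the subtree rooted at $v$. We identify interpretations that agree almost surely. The law of $\iota(T)$ is a fixed point, and a fixed point not of this form is \emph{rogue}. We pause to note that rogue fixed points do occur in the finite digraph.

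\begin{theorem}\label{rogue}
Suppose that the fixed point $x$, and all fixed points of $\cA^2$ with both marginals $x$, are nondegenerate. Then the probability that $G_n$ has a run with phase $x$ has positive lower limit. For threshold $1$ and all but finitely many $c$, this applies to every fixed point.
\end{theorem}

\begin{proof}
By Lemma \ref{first} the expected number of such runs has limit at least $1/|\det(I-J)|$. The second moment counts runs of $\cA^2$ whose profiles are near a coupling of $x$ with $x$. It is bounded, by Lemma \ref{first} and the remark after \eqref{bn}. Apply the Cauchy-Schwarz inequality. The last sentence follows from Theorem \ref{ax}.
\end{proof}

\begin{example}
Give a vertex colour $1$ if at least two of its children have colour $1$, and colour $0$ otherwise. The equation is $x=\psi(x)=1-e^{-cx}(1+cx)$. For $c$ above a critical value near $3.35$ it has three solutions. Spencer asked whether the middle one describes a property of $T_c$, and it does not \cite{JPS}.

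At this solution $\psi'(x)>1$. On couplings of $x$ with $x$, the mass $t$ of $(1,1)$ is mapped to a value $h(t)$ with
\[
h'(x)=\psi'(x),\qquad h''(t)=c^2e^{-c(2x-t)}\big(ct+(1-c(x-t))^2\big).
\]
So $h$ is strictly convex, and $h'(t)\neq1$ at each of its fixed points. The eigenvalues for $\cA^2$ are $\psi'(x),\psi'(x),h'(t)$. Hence the multigraph $G_n$ has a run realizing the middle solution with probability bounded away from zero.
\end{example}

\section{Stable Fixed Points}\label{secstable}

\subsection{Stability}

Given a fixed point $x$, define a matrix on ordered pairs of distinct common colours by
\[
K_{(i,i'),(j,j')}=c\sum_{\kappa:\ \kappa(j)=i,\ \kappa(j')=i'}P_x(\kappa).
\]
Call $x$ \emph{stable} if $K$ has spectral radius less than $1$, or if $|S|=1$. This is a form of the subcritical pivot condition of \cite{JPS}. Parts (b) and (c) below are in the spirit of \cite{AB,JPS}.

\begin{lemma}\label{stable}
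Let $x$ be stable. Then \textup{(a)} $J$ has spectral radius less than $1$; \textup{(b)} any fixed point of $\cA^2$ with both marginals $x$ is supported on the diagonal; \textup{(c)} exactly one interpretation has law $x$.
\end{lemma}

\begin{proof}
Let $\kappa_1,\kappa_2,\dots$ be independent with law $P_x$. The sum of the entries of $K^\ell$ is
\[
\eps_\ell=c^\ell\sum_{j\ne j'\in S}\Pr[\kappa_1\circ\dots\circ\kappa_\ell(j)\ne\kappa_1\circ\dots\circ\kappa_\ell(j')],
\]
and it decays exponentially. For $j,j'\in S$ we have $\|M^\ell(e_j-e_{j'})\|\le2\eps_\ell$, which gives (a).

Colour generation $\ell$ of $T$ independently with law $x$ and apply $\Gamma$ upwards. By \eqref{paths}, the expected number of vertices of generation $\ell$ at which an independent resampling changes the colour of the root is at most $\eps_\ell$. Let $\iota_\ell(T)$ be a most likely colour of the root, given $T$. Apply the Efron-Stein inequality, given $T$, to the indicator of each root colour, and add. The sum of the variances is at least the conditional probability that the root colour is not $\iota_\ell(T)$. So the root has colour $\iota_\ell(T)$ with probability at least $1-\eps_\ell$.

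For (b), colour generation $\ell$ by independent pairs drawn from the given fixed point. The pair at the root has the same law, and its coordinates differ with probability at most $2\eps_\ell$.

For (c), the colourings above are consistent in law as $\ell$ varies, so they extend to a random run on $T$. By the Borel-Cantelli lemma the colour of each $v$ is almost surely $\lim_\ell\iota_\ell(T(v))$. This gives an interpretation. Uniqueness follows from (b).
\end{proof}

\subsection{Sound Runs}

\begin{defn}\label{rule}
A \emph{rule} for $\cA$ is a rotation invariant set of circuits, called \emph{sound}, such that every finite nonempty sequence of contexts underlies exactly one sound circuit. A run is \emph{$L$-sound} if all induced cycles of length at most $L$ read sound circuits.
\end{defn}

A rule for $\cA$ gives one for $\cA^s$: a circuit is sound when its $s$ projections are. Fix a rule. Let $W(x)$ be the total weight of the unsound common circuits. Let $\cB_{g,L}$ consist of all circuits of length at most $g$ and all unsound circuits of length at most $L$. Set
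\[
e_g(x)=\lim_{L\to\infty}e(x,\cB_{g,L}),\qquad g\ge0 .
\]

\begin{theorem}\label{eg}
Let $x$ be a nondegenerate fixed point. Then $e_g(x)>0$ if and only if $W(x)<\infty$, and in that case $x$ is stable. For every stable $x$,
\begin{equation}\label{egformula}
e_g(x)=\exp\Big(-\sum_{\ell\le g}\frac{c^\ell}{\ell}-\sum_{\substack{\omega\text{ sound and rare}\\|\omega|>g}}w(\omega)\big(1-q(\omega)\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
The equivalence is read off \eqref{eB}. Let $N$ be the number of common colours fixed by $\kappa_1\circ\dots\circ\kappa_\ell$, with independent contexts of law $P_x$. These contexts underlie $N$ common circuits, of which at most one is sound. So the unsound common circuits of length $\ell$ have weight at least
\[
\frac{c^\ell}{\ell}E[(N-1)_+]\ \ge\ \frac{c^\ell}{\ell|\Sigma|}E[N(N-1)]\ =\ \frac{\tr K^\ell}{\ell|\Sigma|}.
\]
For a nonnegative matrix of spectral radius at least $1$, the series $\sum\tr K^\ell/\ell$ diverges. Hence $W(x)<\infty$ forces stability.

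For stable $x$, Lemma \ref{stable}(a) gives $1/\det(I-J)=\exp\sum_\ell\tr J^\ell/\ell$. The eigenvalues of $(M_{ij})_{i,j\in S}$ are those of $J$ together with $c$. Therefore
\[
\frac{\tr J^\ell}{\ell}=w(\text{common circuits of length }\ell)-\frac{c^\ell}{\ell}.
\]
By Definition \ref{rule}, $c^\ell/\ell$ is the weight of the sound circuits of length $\ell$. Substitute in \eqref{eB} and collect the terms of each length to get \eqref{egformula}.
\end{proof}

\begin{theorem}\label{one}
Suppose $\cA$ and $\cA^2$ are nondegenerate at $c$. Let $GOOD_L$ be the event that every run has a phase and no two distinct $L$-sound runs have the same phase. Then $\lim_{L\to\infty}\liminf_{n\to\infty}\Pr[GOOD_L]=1$.
\end{theorem}

\begin{proof}
Whp all runs of $\cA$ and $\cA^2$ have phases. If $x$ is unstable then $e_0(x)=0$, so for large $L$ an $L$-sound run with phase $x$ is unlikely to exist at all.

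Let $x$ be stable, and let $\sigma\neq\sigma'$ be $L$-sound with phase $x$. For large $n$ the phase of $(\sigma,\sigma')$ has both marginals $x$. By Lemma \ref{stable}(b), all off-diagonal colours are rare for it. So by Lemma \ref{first}, outside an event whose probability is small for large $L$, the set $U=\{v:\sigma(v)\ne\sigma'(v)\}$ has at most $L$ elements for every such pair.

Each vertex of $U$ has a child in $U$. Whp no set of at most $L$ vertices of $G_n$ spans more arcs than vertices, and then each has exactly one. Thus $U$ contains an induced cycle whose other children all lie outside $U$. On this cycle $\sigma$ and $\sigma'$ read different sound circuits with the same contexts. This contradicts Definition \ref{rule}.
\end{proof}

\section{Nested Fixed Points}\label{secnested}

\subsection{The Automaton of a Formula}

We use the standard translation of the $\mu$-calculus into modal parity automata, in vectorial form \cite{AN,BW}. Given finitely many formulas, it provides a finite set $Q$, priorities $\Omega:Q\to\{1,\dots,d\}$, and for each $s\in Q$ and label $a$ a positive Boolean combination $\delta(s,a)$ of expressions $\Diamond s'$ and $\Box s'$, with the following property.

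On any labelled digraph let $Y_1,\dots,Y_d$ be functions from vertices to $\{0,1\}^Q$, ordered pointwise. Let $F(Y_1,\dots,Y_d)$ be the function whose coordinate $s$, at a vertex with label $a$, is the truth value of $\delta(s,a)$ when each $s'$ is read from $Y_{\Omega(s')}$. Write $Y_{>i}=(Y_{i+1},\dots,Y_d)$. Put $V_0=F$, and let $V_i(Y_{>i})$ be the least (for odd $i$) or greatest (for even $i$) solution $Z$ of
\begin{equation}\label{Vi}
Z=V_{i-1}(Z,Y_{>i}).
\end{equation}
Then the truth value of each given formula is a coordinate of $V_d$. All the $V_i$ are monotone.

From now on $\cA$ is the automaton with colours $(\{0,1\}^Q)^d$ whose runs are the tuples $Y=(Y_1,\dots,Y_d)$ satisfying
\begin{equation}\label{run}
Y_i=F(Y_i,\dots,Y_i,Y_{i+1},\dots,Y_d),\qquad 1\le i\le d.
\end{equation}
It has threshold $1$. The \emph{true run} is $\tau=(V_d,\dots,V_d)$.

\subsection{Freezing}

Let $U$ be a set of vertices and $Z$ a function as above. We repeat the construction inside $U$, with the values outside frozen to $Z$. For a function $X$ on $U$, let $X\cup Z$ equal $X$ on $U$ and $Z$ elsewhere. Put $V_0^U(Y;Z)=F(Y)|_U$. Let $V_i^U(Y_{>i};Z)$ be the least or greatest solution, according to the parity of $i$, of
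\[
X=V^U_{i-1}(X\cup Z,Y_{>i};Z).
\]
This is monotone in $Z$ and depends only on the values of $Z$ outside $U$.

\begin{lemma}\label{freeze}
If $Z=V_i(Y_{>i})$, then $Z|_U=V_i^U(Y_{>i};Z)$ for every $U$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being the definition. Let $i$ be odd; the even case is dual. Suppress $Y_{>i}$. Since $Z=V_{i-1}(Z)$, induction gives $Z|_U=V^U_{i-1}(Z;Z)$. So the least solution $X$ on $U$ satisfies $X\le Z|_U$. Put $X'=X\cup Z$ and $Z'=V_{i-1}(X')$. Then $Z'\le Z$, and by induction
\[
Z'|_U=V^U_{i-1}(X';Z')\le V^U_{i-1}(X';Z)=X .
\]
Hence $V_{i-1}(X')\le X'$. By the Knaster-Tarski theorem $Z\le X'$, and so $X=Z|_U$.
\end{proof}

Say that a tuple $Y$ \emph{passes test $i$ on $U$} if $Y_i|_U=V_i^U(Y_{>i};Y_i)$. By the defining equations, this implies
\begin{equation}\label{down}
Y_i|_U=V_h^U(Y_i,\dots,Y_i,Y_{>i};Y_i)\qquad\text{for } 0\le h\le i .
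\end{equation}
For $h=0$ this is equation $i$ of \eqref{run} on $U$.

Given $Y$ outside $U$, tests $d,d-1,\dots,1$ determine $Y_d,Y_{d-1},\dots,Y_1$ on $U$ in turn. When $U$ is an induced cycle, the outcome depends only on the contexts along it. Declare a circuit sound if a cycle reading it passes all $d$ tests. We have just seen that this is a rule in the sense of Definition \ref{rule}.

Define two operations on tuples:
\[
\pad_iY=(Y_i,\dots,Y_i,Y_{>i}),\qquad \cl_iY=(Z,\dots,Z,Y_{>i})\ \text{ with } Z=V_i(Y_{>i}).
\]
By Lemma \ref{freeze} and \eqref{down}, $\cl_iY$ passes tests $1,\dots,i$ on every set. Test $h$ and equation $h$ of \eqref{run} involve only $Y_h,\dots,Y_d$. It follows, using \eqref{down} again for $\pad_i$, that both operations take runs to runs and $L$-sound runs to $L$-sound runs. Also $\tau=\cl_dY$ for any $Y$, so $\tau$ is an $L$-sound run for every $L$.

\subsection{Selecting the Phase}

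The operation $\pad_i$ acts on single colours and commutes with $\Gamma$. So it also acts on contexts, circuits and distributions. By convention $\pad_{d+1}$ is constant. For $x\in D$ let $|x|$ be the expected number of ones in a colour with law $x$.

\begin{defn}\label{sel}
Let $\mathcal I\subset D$ be finite. For $i=1,\dots,d$ in turn do the following. Discard every $x$ with $\pad_ix\ne x$. Group the rest by the value of $\pad_{i+1}x$. In each group keep only those $x$ for which $|x|$ is least (for odd $i$) or greatest (for even $i$). If a single element remains at the end, call it $\sel(\mathcal I)$.
\end{defn}

\begin{theorem}\label{select}
Let $\cS$ be a finite nonempty family of runs on a digraph, closed under all $\pad_i$ and $\cl_i$. Let $\ph:\cS\to D$ be injective and commute with all $\pad_i$. Suppose $|\ph Y|<|\ph Y'|$ whenever $Y\le Y'$ and $Y\ne Y'$. Then $\ph\tau=\sel(\ph\cS)$. The same holds for a family of interpretations, with relations understood almost surely.
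\end{theorem}

\begin{proof}
Let $\cS_0=\cS$ and $\cS_i=\{Y\in\cS:\cl_iY=Y\}$, so that $\cS_d=\{\tau\}$. We show that step $i$ turns $\ph\cS_{i-1}$ into $\ph\cS_i$.

By injectivity, the discarding leaves the image of $\mathcal C=\{Y\in\cS_{i-1}:\pad_iY=Y\}$, and the grouping is by the value of $Y_{>i}$. By \eqref{Vi}, $\cS_i\subseteq\mathcal C$. If $Y\in\mathcal C$ then $Y_1=\dots=Y_i$ solves \eqref{Vi}. Hence $\cl_iY$, which is in the same group, lies below $Y$ for odd $i$ and above $Y$ for even $i$. So each group contains exactly one member of $\cS_i$, and it is the only member kept.
\end{proof}

\section{A Proof of Convergence}\label{secconv}

We now prove Theorem \ref{law} and the convergence in Theorem \ref{main}(i). Form $\cA$ from the formulas concerned. By Theorem \ref{ax} there are an integer $r$ and a finite set $\cE$ such that for $c\notin\cE$ the set $\Phi$ of fixed points of $\cA$ has at most $r$ elements, and $\cA,\cA^2,\dots,\cA^{2r}$ are nondegenerate. Fix $c\notin\cE$. If $N$ is the number of runs of $\cA$ on $G_n$, then $N^{2r}$ counts runs of $\cA^{2r}$. So
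\begin{equation}\label{moments}
E[N^{2r}]=O(1).
\end{equation}

Let $N_x$ be the number of $L$-sound runs with phase $x$, and let $\mathcal I_L=\{x\in\Phi:N_x>0\}$. For large $n$, on the event $GOOD_L$, the $L$-sound runs and their phases satisfy the hypotheses of Theorem \ref{select}. Indeed, if $Y$ has phase $x$ then the phase of $\pad_iY$ is within $2n^{-1/3}$ of $\pad_ix$, and so equals it because $\Phi$ is finite. If $Y\le Y'$ have distinct phases $x,x'$, they differ at a proportion of the vertices bounded away from zero, whence $|x|<|x'|$. Thus
\begin{equation}\label{truephase}
\text{on $GOOD_L$, the true run has phase }\sel(\mathcal I_L).
\end{equation}

The sentence $A$ of Theorem \ref{law} is a first order sentence $\theta$ about $G_n$ coloured by $\tau$. Let $N_{x,\theta}$ count the $L$-sound runs with phase $x$ that satisfy $\theta$. Summing over those $\mathcal I\subseteq\Phi$ for which $\sel(\mathcal I)$ is defined, put
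\begin{equation}\label{Xi}
\Xi=\sum_{\mathcal I}N_{\sel(\mathcal I),\theta}\prod_{x\in \mathcal I\setminus\{\sel(\mathcal I)\}}N_x\prod_{x\in\Phi\setminus \mathcal I}(1-N_x).
\end{equation}
On $GOOD_L$ this is the indicator of $G_n\models A$. Always $|\Xi|\le2^r(1+N)^r$. By Theorem \ref{one}, \eqref{moments} and the Cauchy-Schwarz inequality,
\begin{equation}\label{approx}
\lim_{L\to\infty}\limsup_{n\to\infty}\big|\Pr[G_n\models A]-E[\Xi]\big|=0.
\end{equation}

Expand $\Xi$ into monomials $N_{x^1,\theta}N_{x^2}\cdots N_{x^s}$ with $s\le r$. Such a monomial counts $L$-sound runs of $\cA^s$ whose first coordinate satisfies $\theta$. Up to an error of expectation $o(1)$, the runs counted are those whose phase has marginals $x^1,\dots,x^s$. By Theorem \ref{count}, $E[\Xi]$ converges for each $L$. By \eqref{approx}, $\Pr[G_n\models A]$ is a Cauchy sequence. This proves Theorem \ref{law}.

Now take $\theta$ to be a tautology and keep in \eqref{Xi} only the terms with $\sel(\mathcal I)=x$. The same argument shows that the probability that $\tau$ has phase $x$ tends to
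\begin{equation}\label{Px}
P(x)=\sum_{\mathcal I:\ \sel(\mathcal I)=x}\ \sum_{\mathcal I\subseteq \mathcal I'\subseteq\Phi}(-1)^{|\mathcal I'\setminus \mathcal I|}\sum_ye_0(y).
\end{equation}
Here $y$ runs over the fixed points of $\cA^{|\mathcal I'|}$ whose marginals are the elements of $\mathcal I'$, in a fixed order. Let $x(\varphi)$ be the mass under $x$ of the colours at which the coordinate of $Y_d$ for $\varphi$ is $1$. Then the law of $X_n$ converges to
\begin{equation}\label{limitlaw}
\sum_{x\in\Phi}P(x)\,\delta_{x(\varphi)}.
\end{equation}

\section{Return to the Tree}\label{sectree}

\subsection{Large Girth}

Let $\Phi_0=\{x\in\Phi:W(x)<\infty\}$. The numbers of short directed cycles in $G_n$ are asymptotically independent Poisson variables, so $\Pr[\cG_g]\to\exp(-\sum_{\ell\le g}c^\ell/\ell)$. Whp these cycles are all induced.

Let first $n$ and then $L$ tend to infinity. By Theorems \ref{count} and \ref{one} and \eqref{moments}, the conditional probability given $\cG_g$ that $x\in \mathcal I_L$ approaches $e_g(x)\exp(\sum_{\ell\le g}c^\ell/\ell)$. By Theorem \ref{eg} this is zero for $x\notin\Phi_0$. For $x\in\Phi_0$ the series in \eqref{egformula} converges, so it tends to $1$ as $g\to\infty$. With \eqref{truephase} we obtain
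\begin{equation}\label{girth}
\lim_{g\to\infty}\liminf_{n\to\infty}\Pr[\tau\text{ has phase }\sel(\Phi_0)\mid\cG_g]=1.
\end{equation}
We also see that $\Phi_0$ is nonempty and closed under each $\pad_i$, since $\mathcal I_L$ has these properties on $GOOD_L$. For Theorem \ref{main}(ii) it remains to show that $\sel(\Phi_0)$ is the law of the true colour of the root of $T$.

\subsection{Regular Sets of Circuits}\label{subregular}

Under a run, an infinite descending path in a tree reads an infinite word in the letters $(\kappa,j)$. Let $\mathcal L_i$ be the set of words for which one of the tests $1,\dots,i$ fails on the path. It is definable in monadic second order logic. By B\"uchi's theorem \cite{Bu}, the nonempty finite words fall into finitely many regular classes such that membership of a concatenation $\omega_1\omega_2\cdots$ in $\mathcal L_i$ depends only on the classes of the $\omega_t$.

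Pulling functions back from a cycle to the infinite path that winds around it commutes with $F$ and with arbitrary suprema and infima, hence with the nested fixed points. So a circuit $\omega$ fails one of the tests $1,\dots,i$ exactly when $\omega\omega\cdots\in\mathcal L_i$. In particular these circuits form a regular language, and so do the sound circuits.

Take a regular set of circuits and a deterministic word automaton accepting it. Give the letter $(\kappa,j)$ the value $cP_x(\kappa)$, and delete the states lying on no accepting computation of positive value. The circuits of length $\ell$ in the set then have weight
\begin{equation}\label{transfer}
\frac1\ell\,\alpha^{\mathsf T}\Lambda^\ell\beta .
\end{equation}
Here $\Lambda$ is the nonnegative transition matrix, and $\alpha,\beta$ indicate the initial and accepting states. Each entry of $\Lambda^\ell$ is at most a constant times $\alpha^{\mathsf T}\Lambda^{\ell+\ell_0}\beta$, for some $\ell_0$ depending only on the entry. So the total weight is finite exactly when $\Lambda$ has spectral radius less than $1$. If $\alpha^{\mathsf T}\Lambda^\ell\beta$ is merely bounded, the spectral radius is at most $1$.

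Since the threshold is $1$, the matrix $\Lambda$ has the form $cB(\xi)$ of Theorem \ref{ax}. Apply this to the common circuits failing one of the tests $1,\dots,i$. Only finitely many matrices $B$ arise as $i$ and the support vary. Enlarge $\cE$ so that for $c\notin\cE$ none of the resulting $\Lambda$ has eigenvalue $1$ at any fixed point.

\subsection{The Phase of the Tree}

\begin{theorem}\label{treephase}
For $c\notin\cE$, the true colour of the root of $T_c$ has law $\sel(\Phi_0)$.
\end{theorem}

\begin{proof}
Let $\cS$ be the family of interpretations with law in $\Phi_0$, and let $\ph$ be the law. By Theorem \ref{eg} and Lemma \ref{stable}(c), $\ph$ is a bijection onto $\Phi_0$. All the hypotheses of Theorem \ref{select} are clear except closure under $\cl_i$.

Let $Y\in\cS$ have law $x$, and put $Y'=\cl_iY$. The value of $Y'$ at $v$ depends only on $T(v)$. It is measurable, because monadic second order definable sets of labelled binary trees are universally measurable \cite{GMMS}, and $T$ coloured by $Y$ is coded as a binary tree by first child and next sibling. So $Y'$ is an interpretation. Let $x'$ be its law. We must show $W(x')<\infty$. Weights now refer to $x'$.

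Consider first the common circuits failing a test $h>i$. The map $\pad_{i+1}$ sends them to unsound circuits that are common for $\pad_{i+1}x'=\pad_{i+1}x$. It also sends the law of a context for $x'$ to the law of a context for $\pad_{i+1}x$. A sequence of contexts underlies at most $|\Sigma|$ circuits. So these circuits have weight at most $|\Sigma|\,W(\pad_{i+1}x)<\infty$.

Now consider the common circuits failing a test $h\le i$. Fix a length $\ell$, a common colour $j$ and a B\"uchi class. Let $\mathcal W$ be the set of such circuits of length $\ell$ in this class with $j_\ell=j$. In $T$ coloured by $Y'$, call $u$ an \emph{heir} of $v$ if the path from $v$ down to $u$ reads a word of $\mathcal W$. Both then have colour $j$.

Given the first $\ell$ generations and their colours, the subtrees at generation $\ell$ are independent, each distributed as $T$ conditioned on its root colour. So, starting from a root of colour $j$, successive heirs form a Galton-Watson process. By \eqref{paths} its mean is $\ell\,w(\mathcal W)$. If this exceeded $1$, then with positive probability some infinite path would read a concatenation of words of $\mathcal W$, and hence a word of $\mathcal L_i$. That is impossible, since $Y'$ passes tests $1,\dots,i$ on every set.

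So $\ell\,w(\mathcal W)\le1$. Summing over $j$ and the classes shows that $\alpha^{\mathsf T}\Lambda^\ell\beta$ in \eqref{transfer} is bounded. The spectral radius of $\Lambda$ is therefore at most $1$. It is an eigenvalue by the Perron-Frobenius theorem, so by the choice of $\cE$ it is less than $1$. Hence these circuits too have finite weight.
\end{proof}

Together with \eqref{girth} and $\lim_n\Pr[\cG_g]>0$, this proves Theorem \ref{main}(ii).

\subsection{Parity Games}

\begin{proof}[Proof of Theorem \ref{parity}]
Let $\varphi$ define the winning region of Even, let $c\notin\cE$, and fix $g$. Form $G^+$ from $G_n$ as follows. At each vertex on a directed cycle of length at most $g$, erase all outgoing arcs and put a fixed label $a$ owned by Odd. Form $G^-$ in the same way with a label owned by Even. The winning region of Even in $G_n$ contains that in $G^-$ and is contained in that in $G^+$.

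Let $H$ be a possible value of $G^+$. It has no directed cycle of length at most $g$. Let $s(H)$ be its number of childless vertices with label $a$. Whp the short cycles of $G_n$ are disjoint. If they are and $G^+=H$, then they lie on these $s(H)$ vertices, and every vertex off the cycles has the same label and children in $G_n$ as in $H$. Summing over the possible sets of cycles gives
\[
\Pr[G^+=H,\ \text{short cycles disjoint}]\le\Pr[G_n=H]\,\exp\sum_{\ell\le g}\frac1\ell\Big(\frac{c\,s(H)}{np_ae^{-c_n}}\Big)^{\ell}.
\]
Whp $s(G^+)=(1+o(1))np_ae^{-c}$, and then the exponential is $(1+o(1))/\Pr[\cG_g]$. So any property has probability for $G^+$ at most its probability for $G_n$ given $\cG_g$, plus $o(1)$. The same holds for $G^-$. Hence
\[
\Pr[|X_n-f_\varphi(c)|>\eps]\le2\Pr[|X_n-f_\varphi(c)|>\eps\mid\cG_g]+o(1).
\]
Let $n\to\infty$ and then $g\to\infty$, and apply Theorem \ref{main}(ii).
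\end{proof}

\section{Analyticity}\label{secanalytic}

It remains to show that the terms of \eqref{limitlaw} are analytic in $c$. Let $y$ be a fixed point of $\cA^s$ with $s\le r$. If $y$ is unstable then $e_0(y)=0$. If it is stable then by \eqref{egformula}
\[
e_0(y)=e^{-W_1+W_2},\qquad W_1=\sum w(\omega),\quad W_2=\sum w(\omega)q(\omega),
\]
both sums being over the sound rare circuits. By Theorem \ref{count}, $W_2$ is finite. These circuits form a regular language, so each sum is a series with terms \eqref{transfer}. For $W_2$ the letter $(\kappa,j)$ is given the value $cP_y(\kappa)q_j$.

The fixed points, the numbers $q_j$ and the two matrices $\Lambda$ are definable from $c$. We may therefore enlarge the finite set $\cE$ so that on each interval of its complement:
\begin{enumerate}
\item The fixed points of $\cA,\dots,\cA^r$, and their numbers $q_j$, are given by finitely many analytic functions of $c$.
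\item Their supports, their stability, the relations between their marginals, and all the comparisons made in Definition \ref{sel} do not vary.
\item Each matrix $\Lambda$ has spectral radius less than $1$ throughout the interval, or at least $1$ throughout.
\end{enumerate}

Fix such an interval. If a spectral radius is less than $1$, the corresponding series converges uniformly in a complex neighbourhood of each point, and its sum is analytic. Otherwise the series diverges throughout. This can happen only for $W_1$, and then $e_0(y)$ is identically zero. So every $e_0(y)$ is analytic.

By (2), formula \eqref{Px} expresses $P(x)$ as a fixed integer combination of the $e_0(y)$, so $P(x)$ is analytic. By (1), so is $x(\varphi)$. This completes the proof of Theorem \ref{main}.

\end{document}
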